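\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}[1]{\ensuremath{(\mathrm{M}_{#1})}}

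\title{Transitivity conditions for group actions on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an action of a group on a $C^*$-algebra. In 1985, Bratteli,
Elliott and Robinson left open whether topological transitivity of $\alpha$
implies strong topological transitivity. We show that it does not. Every
countably infinite group admits counterexamples on the Cuntz algebra $\cO_2$
and on the stabilized CAR algebra, and a locally compact group admits a
counterexample exactly when it is not compact. The construction also shows
that topological transitivity is not preserved by tensor products.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, let $A$ be a nonzero $C^*$-algebra, and let
$\alpha\colon G\to\aut(A)$ be an action. The action is \emph{topologically
transitive} if for any nonzero $x,y\in A$ there is $g\in G$ with
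$x\alpha_g(y)\neq0$. For abelian $A$, this says that every nonempty invariant
open subset of the spectrum is dense. The action is \emph{strongly
topologically transitive} if, whenever $\sum_{m=1}^r x_m\otimes y_m$ is a
nonzero element of the algebraic tensor product $A\odot A$, there is $g\in G$
with
\[
\sum_{m=1}^r x_m\alpha_g(y_m)\neq0 .
\]
The first condition is the case $r=1$ of the second. Our aim is to decide
whether the two are equivalent.

Topological transitivity of $C^*$-dynamical systems was studied by Longo and
Peligrad in \cite{LP}; see \cite{LJ} for further results on compact groups.
The strong version was introduced by Bratteli, Elliott and Robinson in
\cite{BER}, where it is the hypothesis of a Tannaka duality theorem of the
type proved by Araki, Haag, Kastler and Takesaki in \cite{AHKT}. It is shown in
\cite{BER} that the two conditions agree when $A$ is abelian or finite
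dimensional, and that the strong one follows from several other ergodicity
assumptions. Whether they agree in general is left open there, and to our
knowledge the question has remained open since. Related conditions, involving
a uniform lower bound on norms, appear among the characterizations of
quasi-product actions in \cite{BEK}.

We answer the question in the negative. In fact, no bound on the number of
summands is enough.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countably infinite discrete group and let $r\geq1$. Let $A$
be one of the $C^*$-algebras
\[
\cO_2,\qquad M_{2^\infty}\otimes\cK,\qquad C(\{0,1\}^{\bN})\otimes\cK .
\]
There is an action $\alpha\colon\Gamma\to\aut(A)$ with the following
properties.
\begin{enumerate}
\item\label{main:1} If $\sum_{m=1}^r x_m\otimes y_m\neq0$ in $A\odot A$, then
\[
\liminf_{g\to\infty}\Big\|\sum_{m=1}^r x_m\alpha_g(y_m)\Big\|>0 .
\]
\item\label{main:2} There is a nonzero tensor
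$\sum_{m=1}^{r+1}x_m\otimes y_m\in A\odot A$ such that
\[
\sum_{m=1}^{r+1}x_m\alpha_g(y_m)=0\qquad\text{for every }g\in\Gamma .
\]
\end{enumerate}
In particular, $\alpha$ is topologically transitive but not strongly
topologically transitive.
\end{theorem}

With $\Gamma=\bZ$, the counterexample is a single automorphism of a simple,
separable, unital, nuclear $C^*$-algebra. For abelian algebras, condition
(\ref{main:1}) with $r=1$ is topological mixing, so the implication fails even
under a mixing hypothesis. We also determine the groups for which the
implication holds.

\begin{theorem}\label{thm:groups}
Let $G$ be a locally compact group. Every topologically transitive continuous
action of $G$ on a $C^*$-algebra is strongly topologically transitive if and
only if $G$ is compact.
\end{theorem}

Theorem~\ref{thm:main} is sharp in two further respects. The third algebra in
the list has continuous trace, but there is no counterexample on an algebra
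whose irreducible representations are all finite dimensional
(Proposition~\ref{prop:fd}). This extends the abelian and finite dimensional
cases of \cite{BER}. Moreover, the lower bound in (\ref{main:1}) cannot be made
uniform in the elements, even for $r=1$ (Proposition~\ref{prop:uniform}). We do
not know whether there is a counterexample on a simple unital stably finite
$C^*$-algebra.

The main technical tool is a perturbation of the inner product on a standard
Hilbert module by an invariant element of the double dual of its algebra of
compact operators. This element is a quasi-multiplier but not a multiplier.
The connection between quasi-multipliers and perturbations of Hilbert modules
goes back to Brown \cite{Brown}. What we need is an equivariant perturbation
whose behavior at infinity in the group can be prescribed. It yields a
realization theorem (Theorem~\ref{thm:realization}), which reduces
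Theorem~\ref{thm:main} to linear algebra. The same theorem produces two
topologically transitive actions whose tensor product is not topologically
transitive (Corollary~\ref{cor:tensor}).

Here is the idea of the proof. Let $D$ be the CAR algebra with a Bernoulli
action of $\Gamma$. In the module $\ell^2(\Gamma)\otimes\bC^n\otimes D$, the
inner product of one vector with a distant translate of another tends to zero.
We view the tensor factors of $D$ as switches, each coupling two points of
$\Gamma$ through a matrix from a given space $\cV\subseteq M_n$. A coupling is
weakened by the other switches which are on at the same points, but it does
not decay with distance. A single long coupling then detects any two given
nonzero vectors, provided that no rank one matrix annihilates $\cV$. On the
other hand, each linear equation satisfied by $\cV$ becomes an identity valid
for all group elements. To get a simple unital algebra we pass to a
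Toeplitz--Pimsner algebra, as Kumjian does in \cite{Kumjian}.

Section~\ref{sec:prelim} collects notation and background. The perturbed
modules are constructed in Section~\ref{sec:modules}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:examples} contains the example concerning tensor products and
the proof of Theorem~\ref{thm:groups}. The latter is independent of
Sections~\ref{sec:modules} and~\ref{sec:proof}, and is the quickest route to a
counterexample. The two positive results are in Section~\ref{sec:positive}.

\section{Preliminaries}\label{sec:prelim}

The letter $\Gamma$ always stands for a countably infinite discrete group,
with identity $e$. We write $\bN=\{1,2,\ldots\}$, and $g\to\infty$ means that
$g$ leaves every compact set. Algebraic tensor products are denoted by $\odot$,
and tensor products of $C^*$-algebras are minimal. Inner products are linear
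in the second variable.

\subsection{Relations}
Let $\alpha\colon G\to\aut(A)$ be an action. For
$z=\sum_m x_m\otimes y_m\in A\odot A$ and $g\in G$, set
\[
z(g):=\sum_m x_m\alpha_g(y_m).
\]
The \emph{length} of $z$ is the least number of elementary tensors whose sum
is $z$. In a shortest expression, both $(x_m)_m$ and $(y_m)_m$ are linearly
independent.

\begin{definition}
A tensor $z\in A\odot A$ is a \emph{relation} for $\alpha$ if $z(g)=0$ for all
$g\in G$. If $G$ is locally compact and not compact, we say that $\alpha$ has
\emph{property} \M{r} if $\liminf_{g\to\infty}\|z(g)\|>0$ for every nonzero
$z$ of length at most $r$.
\end{definition}

Thus $\alpha$ is topologically transitive when it has no relation of length
one, and strongly topologically transitive when it has no nonzero relation.
Property \M{r} passes to invariant subalgebras.

We will use the following elementary fact. If $\{\varphi\}$ and $\{\psi\}$ are
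families of linear maps which separate the points of vector spaces $V$ and
$W$, then the maps $\varphi\otimes\psi$ separate the points of $V\odot W$.

\begin{lemma}\label{lem:bernoulli}
Suppose that $\alpha\colon\Gamma\to\aut(B)$ has property \M{r}, and let $\beta$
be the Bernoulli shift on $O:=\bigotimes_\Gamma\cO_2$. Then the diagonal action
$\alpha\otimes\beta$ on $B\otimes O$ has property \M{r}.
\end{lemma}

\begin{proof}
Let $z=\sum_{m=1}^r x_m\otimes y_m\neq0$, with $x_m,y_m\in B\otimes O$. Slice
maps separate points, so there are states $\varphi,\psi$ on $O$ such that
\[
z':=\sum_{m=1}^r(\id\otimes\varphi)(x_m)\otimes(\id\otimes\psi)(y_m)\neq0 .
\]
Fix $\varepsilon>0$. Choose a finite set $F\subseteq\Gamma$ and approximate
$x_m,y_m$ by elements of $B\otimes O_F$, where $O_F=\bigotimes_F\cO_2$. If the
approximation is good enough, the corresponding tensors $z_0$ and $z_0'$
satisfy $\|z(g)-z_0(g)\|<\varepsilon$ and $\|z'(g)-z_0'(g)\|<\varepsilon$ for
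all $g$. When $F\cap gF=\emptyset$, there is a state $\chi$ on $O$ with
$\chi(a\beta_g(b))=\varphi(a)\psi(b)$ for $a,b\in O_F$, and then
$(\id\otimes\chi)(z_0(g))=z_0'(g)$. Hence
$\|z(g)\|\geq\|z'(g)\|-2\varepsilon$ for all but finitely many $g$. It follows
that $\liminf_g\|z(g)\|\geq\liminf_g\|z'(g)\|>0$.
\end{proof}

\subsection{Transitive spaces of matrices}
For a subspace $\cV\subseteq M_n$, let
\[
\cV^\perp:=\{Z\in M_n:\Tr(CZ)=0\text{ for all }C\in\cV\}.
\]
We call $\cV$ an \emph{operator system} if it is self-adjoint and contains $1$.

\begin{definition}
A subspace $\cV\subseteq M_n$ is \emph{$r$-transitive} if $\cV^\perp$ contains
no nonzero matrix of rank at most $r$.
\end{definition}

Such spaces and their tensor products are studied by Davidson, Marcoux and
Radjavi in \cite{DMR}. The next lemma is a case of their results; we include
the short proof.

\begin{lemma}\label{lem:tensor}
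Let $\cV\subseteq M_n$ and $\cW\subseteq M_p$ be $r$-transitive, and suppose
that $\cW$ is spanned by matrices of rank one. Then $\cV\otimes\cW$ is
$r$-transitive.
\end{lemma}

\begin{proof}
Let $Z\in(\cV\otimes\cW)^\perp$ have rank at most $r$. For $C\in\cW$, put
$Z_C:=(\id\otimes\Tr)((1\otimes C)Z)\in\cV^\perp$. If $C=uv^*$ has rank one,
then $Z_C=(1\otimes v)^*Z(1\otimes u)$ has rank at most $r$, so $Z_C=0$. By
linearity, $Z_C=0$ for every $C\in\cW$. This means that each of the $n^2$
blocks of $Z\in M_n(M_p)$ lies in $\cW^\perp$. These blocks have rank at most
$r$, so they vanish.
\end{proof}

\subsection{Hilbert modules and Toeplitz--Pimsner algebras}
For a right Hilbert module $X$ over a $C^*$-algebra $D$, we write $\cL(X)$ and
$\cK(X)$ for the adjointable and the compact operators, and
$\theta_{\xi,\eta}(\zeta)=\xi\langle\eta,\zeta\rangle$. Suppose that $X$ carries
a left action of $D$ by adjointable operators. The \emph{Toeplitz--Pimsner
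algebra} $\cT_X$ of \cite{Pimsner} acts on the Fock module
$\bigoplus_{k\geq0}X^{\otimes k}$. It is generated by the left action of $D$
and the creation operators $T_\xi\colon\zeta\mapsto\xi\otimes\zeta$, and we
have $T_\xi^*T_\eta=\langle\xi,\eta\rangle$. Let $P_k$ be the projection onto
$X^{\otimes k}$.

\begin{prop}\label{prop:pimsner}
Let $D$ be a simple, separable, unital, nuclear $C^*$-algebra. Let $X$ be a
Hilbert $D$-module which is unitarily isomorphic to $\ell^2(D)$, equipped with
a unital left action of $D$.
\begin{enumerate}
\item\label{pim:1} $\cT_X$ is simple, separable, unital and nuclear.
\item\label{pim:2} If $V\subseteq\cT_X$ is a finite dimensional subspace, then
$x\mapsto xP_k$ is injective on $V$ for all sufficiently large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{pim:1}) Since $D$ is simple and the identity of $X$ is not compact, the
left action is injective and its image meets $\cK(X)$ only in $0$. Therefore
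$\cT_X$ coincides with the Cuntz--Pimsner algebra of $X$ \cite{Pimsner}. By
\cite[Theorem~3.9]{Schweizer}, the Cuntz--Pimsner algebra of a full
correspondence with injective left action over a unital algebra $D$ is simple
if two conditions hold: no nontrivial ideal $J$ satisfies
$\langle X,JX\rangle\subseteq J$, and $X^{\otimes k}\not\cong D$ for $k\geq1$.
The first holds because $D$ is simple. The second holds because
$X^{\otimes k}\cong\ell^2(D)$ as a right module. Finally, $\cT_X$ is nuclear
whenever $D$ is, by \cite[Theorem~7.2]{Katsura}.

(\ref{pim:2}) Let $x$ be a $*$-polynomial in the generators. For large $k$,
the operator $P_{k+1}x^*xP_{k+1}$ on $X^{\otimes k}\otimes X$ equals
$(P_kx^*xP_k)\otimes1$, so the sequence $\|xP_k\|$ is eventually
nonincreasing. By approximation, $q(x):=\lim_k\|xP_k\|$ exists for all
$x\in\cT_X$. The set $\{x:q(x)=0\}$ is a closed left ideal. It is also a right
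ideal, because each generator, and each adjoint of a generator, maps
$X^{\otimes k}$ into $X^{\otimes(k+i)}$ for a fixed $i\in\{-1,0,1\}$. It does
not contain $1$, so it is zero by (\ref{pim:1}). Thus $q$ is a norm. The
functions $x\mapsto\|xP_k\|$ are $1$-Lipschitz, so they converge to $q$
uniformly on the unit sphere of $V$. The claim follows.
\end{proof}

\section{Invariant perturbations of inner products}\label{sec:modules}

In this section we fix an operator system $\cV\subseteq M_n$ and a basis
$C_1,\ldots,C_d$ of $\cV$ with $\|C_c\|\leq1/(8d)$ for all $c$. We also fix a
bijection $\nu\colon\Gamma\to\bN$. Let
\[
\Lambda:=\bN\times\{1,\ldots,d\}\times\Gamma\times\Gamma .
\]
We call $\mu=(j,c,s,t)\in\Lambda$ an \emph{edge} from $s$ to $t$, of
\emph{level} $j$, \emph{color} $c$ and \emph{size} $\nu(s^{-1}t)$. The group
acts on $\Lambda$ by $g(j,c,s,t)=(j,c,gs,gt)$, preserving level, color and
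size. Levels $j\geq2$ are needed only for the example on $\cO_2$.

Let $D:=\bigotimes_\Lambda M_2\cong M_{2^\infty}$, and let $\sigma$ be the
action of $\Gamma$ which permutes the tensor factors. Let $\Omega$ be the set
of finite subsets of $\Lambda$. We represent $D$ on $\ell^2(\Omega)$, regarded
as the infinite tensor product of copies of $\ell^2(\{0,1\})$ along
$\delta_0$. For $a\in D$ and $S,T\in\Omega$, write
$a(S,T):=\langle\delta_S,a\delta_T\rangle$, so that
$\sigma_g(a)(gS,gT)=a(S,T)$. If $\Phi\subseteq\Lambda$ is finite and $a$ lies
in $D_\Phi:=\bigotimes_\Phi M_2$, then
\begin{equation}\label{eq:local}
a(S,T)=
\begin{cases}
a(S\cap\Phi,T\cap\Phi)&\text{if }S\setminus\Phi=T\setminus\Phi,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
A function of $S\in\Omega$ which depends only on $S\cap\Phi$, for some finite
$\Phi$, acts by multiplication as an element of $D$. These elements generate
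the diagonal subalgebra $D_0\cong C(\{0,1\}^\Lambda)$.

For an edge $\mu$, let $N(\mu)$ consist of the edges of strictly smaller size
which have the same level and color as $\mu$, and the same source or the same
target as $\mu$. This set is finite, and $N(g\mu)=gN(\mu)$. Define
$w_\mu\in D_0$ by
\[
w_\mu(S):=
\begin{cases}
2^{-|S\cap N(\mu)|}&\text{if }\mu\in S,\\
0&\text{if }\mu\notin S.
\end{cases}
\]
Let $H:=\ell^2(\Gamma)\otimes\bC^n$. Denote the matrix units on
$\ell^2(\Gamma)$ by $E_{s,t}$, and left translation on $H$ by $L_g$. For
$j\in\bN$ and $S\in\Omega$, define an operator on $H$ by the finite sum
\begin{equation}\label{eq:R}
R_j(S):=1+\sum_{c=1}^d\sum_{s,t\in\Gamma}w_{(j,c,s,t)}(S)
\big(E_{s,t}\otimes C_c+E_{t,s}\otimes C_c^*\big).
\end{equation}

\begin{lemma}\label{lem:R}
For all $j$, $S$ and $g$, we have $\frac12\leq R_j(S)\leq\frac32$ and
$R_j(gS)=L_gR_j(S)L_g^*$.
\end{lemma}

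\begin{proof}
Fix $j$ and $c$. The edges in $S$ of level $j$ and color $c$ with a given
source have distinct sizes. If they are listed in increasing order of size,
the $i$-th has weight at most $2^{1-i}$. So each row of the nonnegative matrix
$(w_{(j,c,s,t)}(S))_{s,t}$ has sum at most $2$. The same argument applies to
columns, and the Schur test shows that this matrix has norm at most $2$. Hence
$\|R_j(S)-1\|\leq d\cdot2\cdot2\cdot\frac1{8d}=\frac12$. The second assertion
follows from $w_{g\mu}(gS)=w_\mu(S)$.
\end{proof}

For $k\geq0$, let $X_k$ be the closed linear span of the operators
\[
v\otimes a\colon\ell^2(\Omega)\to H^{\otimes k}\otimes\ell^2(\Omega),\qquad
f\mapsto v\otimes af,
\]
where $v\in H^{\otimes k}$ and $a\in D$. It is a right $D$-module under
composition. On $H^{\otimes k}\otimes\ell^2(\Omega)$, consider the operator
\[
Q_k:=\bigoplus_{S\in\Omega}R_k(S)\otimes\cdots\otimes R_1(S),
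\]
with $Q_0=1$, and put
\[
\langle\xi,\eta\rangle:=\xi^*Q_k\eta,\qquad\xi,\eta\in X_k .
\]
If $u,u'\in H$ are finitely supported, the function
$q_j(u,u')\colon S\mapsto\langle u,R_j(S)u'\rangle$ depends on finitely many
edges, all of level $j$. It therefore lies in $D_0$. For
$v=u_k\otimes\cdots\otimes u_1$ and $v'=u_k'\otimes\cdots\otimes u_1'$ with
finitely supported factors, we have
\begin{equation}\label{eq:inner}
\langle v\otimes a,v'\otimes b\rangle
=a^*\Big(\prod_{j=1}^kq_j(u_j,u_j')\Big)b .
\end{equation}
By continuity, the inner product takes values in $D$. Since
$2^{-k}\leq Q_k\leq(3/2)^k$, it defines a norm equivalent to the operator
norm. So $X_k$ is a Hilbert $D$-module.

By Lemma~\ref{lem:R}, the formula
$\gamma_g(v\otimes a):=L_g^{\otimes k}v\otimes\sigma_g(a)$ defines an action of
$\Gamma$ on $X_k$ satisfying
\[
\gamma_g(\xi a)=\gamma_g(\xi)\sigma_g(a),\qquad
\langle\gamma_g\xi,\gamma_g\eta\rangle=\sigma_g(\langle\xi,\eta\rangle).
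\]
Let $\cF:=\bigoplus_{k\geq0}X_k$, let $P_k$ be the projection onto $X_k$, and
write $\xi_k:=P_k\xi$. We obtain an action of $\Gamma$ on $\cL(\cF)$, given by
\[
\alpha_g(x):=\gamma_gx\gamma_g^{-1}.
\]

\begin{lemma}\label{lem:basis}
Let $Y\subseteq X_1$ be the closed span of $\{v\otimes a:v\in H,\ a\in D_0\}$.
There is an orthonormal sequence which generates $Y$ as a Hilbert $D_0$-module
and $X_1$ as a Hilbert $D$-module. In particular, $X_1\cong\ell^2(D)$.
\end{lemma}

\begin{proof}
Enumerate the standard basis of $H$ as $v_1,v_2,\ldots$, and apply the
Gram--Schmidt process to the vectors $v_i\otimes1$. Suppose that
$\zeta_1,\ldots,\zeta_{i-1}$ are orthonormal and have the same $D_0$-span as
$v_1\otimes1,\ldots,v_{i-1}\otimes1$. The coefficient of $v_i$ in
\[
\zeta:=v_i\otimes1-\sum_{p<i}\zeta_p\langle\zeta_p,v_i\otimes1\rangle
\]
is $1$, so $\langle\zeta,\zeta\rangle\geq\frac12\zeta^*\zeta\geq\frac12$. We
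can therefore take $\zeta_i:=\zeta\langle\zeta,\zeta\rangle^{-1/2}$.
\end{proof}

For $\xi\in X_k$ and $S,T\in\Omega$, let $\xi(S,T)\in H^{\otimes k}$ be the
$S$-component of $\xi\delta_T$. Thus $(v\otimes a)(S,T)=a(S,T)v$. The maps
$\xi\mapsto\xi(S,T)$ are bounded, and they separate the points of $X_k$. The
next lemma describes what a family of long edges detects.

\begin{lemma}\label{lem:limit}
Let $S,T,S',T'\in\Omega$ and let $k\geq0$. For $1\leq j\leq k$, choose a color
$c_j$ and points $s_j,t_j\in\Gamma$. Among the edges of level $j$ and color
$c_j$, let $p_j$ be the number in $S$ with source $s_j$, and let $p_j'$ be the
number in $S'$ with target $t_j$. Set
\[
V_j:=2^{-p_j-p_j'}E_{s_j,t_j}\otimes C_{c_j},\qquad
B_g:=\{(j,c_j,s_j,gt_j):1\leq j\leq k\}.
\]
Then, for all $\xi,\eta\in\cF$,
\begin{multline}\label{eq:limit}
\lim_{g\to\infty}\langle\xi,\gamma_g\eta\rangle
\big(T\cup gS'\cup B_g,\ S\cup gT'\cup B_g\big)\\
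=\sum_{l=0}^k\big\langle\xi_l(S,T),
(V_l\otimes\cdots\otimes V_1)\,\eta_l(S',T')\big\rangle .
\end{multline}
\end{lemma}

\begin{proof}
The expression under the limit is a sesquilinear form in $(\xi,\eta)$ of norm
at most one, and the right side is a bounded sesquilinear form. Both vanish if
$\xi$ and $\eta$ belong to different summands of $\cF$. So we may assume that
\[
\xi=(u_l\otimes\cdots\otimes u_1)\otimes a,\qquad
\eta=(u_l'\otimes\cdots\otimes u_1')\otimes b
\]
for some $l\geq0$, where $u_j,u_j'$ are finitely supported, and
$a,b\in D_\Phi$ for a finite set $\Phi$ containing $S,T,S',T'$.

Choose a finite set $F\subseteq\Gamma$ containing the points $s_j,t_j$, the
supports of the vectors $u_j,u_j'$, and the endpoints of all edges in $\Phi$.
For all but finitely many $g$, we have $F\cap gF=\emptyset$, and every edge in
$B_g$ has larger size than every edge in $\Phi$. Fix such a $g$. The sets
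$\Phi$, $g\Phi$ and $B_g$ are then pairwise disjoint.

By \eqref{eq:inner}, the expression under the limit equals
\[
\sum_{U\in\Omega}\overline{a(U,T\cup gS'\cup B_g)}\;
\Big(\prod_{j=1}^l\langle u_j,R_j(U)L_gu_j'\rangle\Big)\;
\sigma_g(b)(U,S\cup gT'\cup B_g).
\]
By \eqref{eq:local}, a term can be nonzero only if
$U\setminus\Phi=gS'\cup B_g$ and $U\setminus g\Phi=S\cup B_g$. This forces $U$
to be $U_g:=S\cup gS'\cup B_g$, and the sum reduces to
\begin{equation}\label{eq:oneterm}
\overline{a(S,T)}\;b(S',T')\prod_{j=1}^l\langle u_j,R_j(U_g)L_gu_j'\rangle .
\end{equation}

The vector $u_j$ is supported in $F$, and $L_gu_j'$ is supported in $gF$. The
only edges of $U_g$ with one endpoint in each of these sets are the edges of
$B_g$, which go from $F$ to $gF$. Hence the $j$-th factor in
\eqref{eq:oneterm} is zero if $j>k$. If $j\leq k$, then with
$\mu=(j,c_j,s_j,gt_j)$ it is
\[
w_\mu(U_g)\big\langle u_j,(E_{s_j,gt_j}\otimes C_{c_j})L_gu_j'\big\rangle
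=w_\mu(U_g)\big\langle u_j,(E_{s_j,t_j}\otimes C_{c_j})u_j'\big\rangle .
\]
The set $U_g\cap N(\mu)$ consists of $p_j$ edges of $S$ and $p_j'$ edges of
$gS'$. So this factor equals $\langle u_j,V_ju_j'\rangle$, and
\eqref{eq:oneterm} is the right side of \eqref{eq:limit}.
\end{proof}

\begin{remark}
Equation \eqref{eq:inner} shows that $Q_1$ is a quasi-multiplier of
$\cK(H)\otimes D$. If it were a multiplier, then
$\langle\xi,\gamma_g\eta\rangle$ would tend to zero as $g\to\infty$ for all
$\xi,\eta\in X_1$, just as for the unperturbed inner product.
Lemma~\ref{lem:limit} shows that this is not the case.
\end{remark}

\begin{prop}\label{prop:key}
Let $x_1,\ldots,x_r,y_1,\ldots,y_r\in\cL(\cF)$ satisfy
\[
\liminf_{g\to\infty}\Big\|\sum_{m=1}^rx_m\alpha_g(y_m)\Big\|=0 .
\]
Let $k\geq1$, and suppose that $\cV^{\otimes k}$ is $r$-transitive. Then
$\sum_{m=1}^rx_mP_k\otimes P_ky_m=0$ in $\cL(\cF)\odot\cL(\cF)$.
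\end{prop}

\begin{proof}
Fix $\zeta,\zeta'\in\cF$, and set $\xi^m:=x_m^*\zeta$ and $\eta^m:=y_m\zeta'$.
Then
\[
\sum_m\langle\xi^m,\gamma_g\eta^m\rangle
=\Big\langle\zeta,\sum_mx_m\alpha_g(y_m)\gamma_g\zeta'\Big\rangle ,
\]
and this tends to zero along some sequence $g\to\infty$. Apply
Lemma~\ref{lem:limit} to the pairs $(\xi^m,\eta^m)$ and sum over $m$. The limit
on the left of \eqref{eq:limit} must be zero, whatever the choice of data. The
same holds if we omit the data with index $j=k$, which leaves
$V_1,\ldots,V_{k-1}$ unchanged. Subtracting, we get
\begin{equation}\label{eq:levelk}
\sum_m\big\langle\xi^m_k(S,T),
(V_k\otimes\cdots\otimes V_1)\,\eta^m_k(S',T')\big\rangle=0 .
\end{equation}

Identify $H^{\otimes k}$ with $\ell^2(\Gamma^k)\otimes(\bC^n)^{\otimes k}$. Let
$f_m\in(\bC^n)^{\otimes k}$ be the value of $\xi^m_k(S,T)$ at
$(s_k,\ldots,s_1)$, and let $h_m$ be the value of $\eta^m_k(S',T')$ at
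$(t_k,\ldots,t_1)$. These vectors do not depend on the colors. After removing a
positive scalar factor, \eqref{eq:levelk} says that
\[
\Tr\Big((C_{c_k}\otimes\cdots\otimes C_{c_1})\sum_mh_mf_m^*\Big)=0
\]
for all $c_1,\ldots,c_k$. Thus $\sum_mh_mf_m^*$ lies in
$(\cV^{\otimes k})^\perp$. It has rank at most $r$, so it is zero.

We have shown that
\[
\sum_m\overline{\varphi(P_kx_m^*\zeta)}\;\psi(P_ky_m\zeta')=0
\]
for all $\zeta,\zeta'\in\cF$ and all functionals $\varphi,\psi$ on $X_k$ which
take $\xi$ to a standard coordinate of some $\xi(S,T)$. The linear functionals
$x\mapsto\overline{\varphi(P_kx^*\zeta)}$ separate the points of
$\cL(\cF)P_k$, and the linear functionals $y\mapsto\psi(P_ky\zeta')$ separate
the points of $P_k\cL(\cF)$. The conclusion follows.
\end{proof}

\section{Actions with prescribed relations}\label{sec:proof}

We deduce Theorem~\ref{thm:main} from the following realization theorem.

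\begin{theorem}\label{thm:realization}
Let $\cV\subseteq M_n$ be an $r$-transitive operator system. Let $A$ be
$M_{2^\infty}\otimes\cK$ or $C(\{0,1\}^\bN)\otimes\cK$. If $\cV$ is spanned by
matrices of rank one, $A$ may also be $\cO_2$. Then there are an action
$\alpha\colon\Gamma\to\aut(A)$ with property \M{r} and linearly independent
elements $x_1,\ldots,x_n\in A$ such that, for $Z\in M_n$,
\begin{equation}\label{eq:relations}
\sum_{i,j=1}^nZ_{ji}\,x_i\otimes x_j^*\text{ is a relation for }\alpha
\quad\Longleftrightarrow\quad Z\in\cV^\perp .
\end{equation}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:modules}. Let $b_1,\ldots,b_n$ be the
standard basis of $\bC^n$, and put
\[
\omega_i:=(\delta_e\otimes b_i)\otimes1\in X_1,\qquad
m_{ij}(g):=\langle\omega_i,\gamma_g\omega_j\rangle\in D_0 .
\]
The value of the matrix $(m_{ij}(g))_{i,j}$ at $S\in\Omega$ is the $(e,g)$
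block of $R_1(S)$. By \eqref{eq:R}, this block lies in $\cV$, since $\cV$ is an
operator system. For $g\neq e$ and $S=\{(1,c,e,g)\}$, the block is $C_c$.
Consequently,
\begin{equation}\label{eq:gram}
\sum_{i,j}Z_{ji}\,m_{ij}(g)=0\text{ for all }g\in\Gamma
\quad\Longleftrightarrow\quad Z\in\cV^\perp .
\end{equation}

\emph{The stable algebras.} Let $A:=\cK(X_1)$, viewed as an invariant
subalgebra of $P_1\cL(\cF)P_1$. By Lemma~\ref{lem:basis},
$A\cong M_{2^\infty}\otimes\cK$. Proposition~\ref{prop:key} with $k=1$ shows
that the action on $A$ has property \M{r}. Put
$x_i:=\theta_{\omega_1,\omega_i}$. Then
\[
x_i\alpha_g(x_j^*)=\theta_{\omega_1m_{ij}(g),\,\gamma_g\omega_1}.
\]
The element $\langle\omega_1,\omega_1\rangle\geq\frac12$ is invertible. It
follows that the $x_i$ are linearly independent, and that the linear map
$a\mapsto\theta_{\omega_1a,\gamma_g\omega_1}$ is injective on $D$. So
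\eqref{eq:relations} follows from \eqref{eq:gram}.

The closed span of $\{\theta_{\xi,\eta}:\xi,\eta\in Y\}$ is an invariant
subalgebra of $A$ which contains $x_1,\ldots,x_n$. By Lemma~\ref{lem:basis}, it
is isomorphic to $D_0\otimes\cK\cong C(\{0,1\}^\bN)\otimes\cK$. Restricting the
action settles the second case.

\emph{The Cuntz algebra.} Assume that $\cV$ is spanned by matrices of rank
one. Let $\rho$ be the unital endomorphism of $D$ which moves the tensor factor
at $(j,c,s,t)$ to $(j+1,c,s,t)$. It commutes with $\sigma$, and
$\rho(q_j(u,u'))=q_{j+1}(u,u')$. The algebra $\rho^k(D)$ commutes with
$q_j(u,u')$ for $j\leq k$. Hence
\[
a\cdot(v\otimes b):=v\otimes\rho^k(a)b
\]
defines a unital left action of $D$ on $X_k$ by adjointable operators. By
\eqref{eq:inner}, the bimodule map
\[
X_1\otimes_DX_k\to X_{k+1},\qquad
(u\otimes a)\otimes(v\otimes b)\mapsto(u\otimes v)\otimes\rho^k(a)b,
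\]
preserves inner products. It has dense range, and it intertwines
$\gamma_g\otimes\gamma_g$ with $\gamma_g$. We may therefore identify $\cF$ with
the Fock module of $X_1$.

Let $B:=\cT_{X_1}\subseteq\cL(\cF)$. Since $\alpha_g(T_\xi)=T_{\gamma_g\xi}$
and $\alpha_g(a)=\sigma_g(a)$ for $a\in D$, this algebra is invariant. By
Lemma~\ref{lem:basis} and Proposition~\ref{prop:pimsner}, it is simple,
separable, unital and nuclear.

We claim that the action on $B$ has property \M{r}. Let
$z=\sum_{m=1}^{r'}a_m\otimes a_m'\in B\odot B$, where $1\leq r'\leq r$ and both
families $(a_m)_m$ and $(a_m')_m$ are linearly independent. Apply
Proposition~\ref{prop:pimsner}(\ref{pim:2}) to the span of the elements $a_m$
and $(a_m')^*$. We get $k\geq1$ such that $(a_mP_k)_m$ and $(P_ka_m')_m$ are
linearly independent, and so $\sum_ma_mP_k\otimes P_ka_m'\neq0$. By
Lemma~\ref{lem:tensor} and induction, $\cV^{\otimes k}$ is $r$-transitive.
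Proposition~\ref{prop:key} now gives $\liminf_g\|z(g)\|>0$, as claimed.

Let $A:=B\otimes\bigotimes_\Gamma\cO_2$, with the diagonal action from
Lemma~\ref{lem:bernoulli}. By that lemma, the action has property \M{r}. The
tensor product of $\cO_2$ with any simple, separable, unital, nuclear
$C^*$-algebra is isomorphic to $\cO_2$ \cite[Theorem~3.8]{KP}, so
$A\cong\cO_2$. The elements $x_i:=T_{\omega_i}^*\otimes1$ are linearly
independent, and
\[
x_i\,(\alpha_g\otimes\beta_g)(x_j^*)
=T_{\omega_i}^*T_{\gamma_g\omega_j}\otimes1=m_{ij}(g)\otimes1 .
\]
Once again, \eqref{eq:relations} follows from \eqref{eq:gram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n:=r+1$, let $Z_0:=\operatorname{diag}(1,\ldots,1,-r)\in M_n$, and put
\[
\cV:=\{C\in M_n:\Tr(CZ_0)=0\}.
\]
Since $Z_0$ is self-adjoint and has trace zero, $\cV$ is an operator system. We
have $\cV^\perp=\bC Z_0$, and $Z_0$ has rank $r+1$, so $\cV$ is $r$-transitive.
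The matrices of trace zero are spanned by the rank one matrices $b_ib_j^*$ and
$(b_i+b_j)(b_i-b_j)^*$ with $i\neq j$. Multiplying on the right by $Z_0^{-1}$
shows that $\cV$ is spanned by matrices of rank one.

Theorem~\ref{thm:realization} therefore applies to each of the three algebras.
Property \M{r} is assertion (\ref{main:1}). By \eqref{eq:relations}, the tensor
\[
x_1\otimes x_1^*+\cdots+x_r\otimes x_r^*-r\,x_{r+1}\otimes x_{r+1}^*
\]
is a relation. It is nonzero because the $x_i$ are linearly independent. This
proves (\ref{main:2}).
\end{proof}

\section{Examples}\label{sec:examples}

We begin with tensor products. In the abelian case, the product of a
topologically transitive $G$-space and a topologically transitive $G'$-space is
a topologically transitive $(G\times G')$-space. This fails for simple AF
algebras. The linear algebra involved is known: it is the failure of
transitivity for tensor products of matrix spaces \cite{DMR}, which also
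underlies the superactivation of zero-error capacity of quantum channels
\cite{CCH}.

\begin{cor}\label{cor:tensor}
There are actions $\alpha$ and $\alpha'$ of $\Gamma$ on
$A=M_{2^\infty}\otimes\cK$, both with property \M{1}, such that the action
$(g,h)\mapsto\alpha_g\otimes\alpha'_h$ of $\Gamma\times\Gamma$ on $A\otimes A$
is not topologically transitive.
\end{cor}

\begin{proof}
For a subspace $\cW\subseteq M_4$, let $\cW^\circ$ be its annihilator for the
bilinear form $(C,C')\mapsto\sum_{i,j}C_{ij}C'_{ij}$. The rank one matrices
define a closed subvariety of dimension $6$ in
$\mathbb{P}(M_4)=\mathbb{P}^{15}$. As $6+7<15$, the $8$-dimensional subspaces
containing no rank one matrix form a nonempty Zariski open subset of the
Grassmannian. The Grassmannian is irreducible, and $\cW\mapsto\cW^\circ$ is an
automorphism of it. So we can choose $\cW$ such that neither $\cW$ nor
$\cW^\circ$ contains a rank one matrix. Consider the operator systems
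\[
\cV:=\begin{pmatrix}M_4&\cW\\ \cW^*&M_4\end{pmatrix},\qquad
\cV':=\begin{pmatrix}M_4&\cW^\circ\\ (\cW^\circ)^*&M_4\end{pmatrix}
\]
in $M_8$. If $Z\in\cV^\perp$, its diagonal blocks vanish, while the transpose
of $Z_{21}$ and the entrywise conjugate of $Z_{12}$ lie in $\cW^\circ$. Hence
$\cV$ is $1$-transitive. By symmetry, so is $\cV'$.

Let $(\alpha,x_i)$ and $(\alpha',x_i')$ be given by
Theorem~\ref{thm:realization} for $\cV$ and $\cV'$. By \eqref{eq:relations},
for all $g,h\in\Gamma$ we have
\[
\big(x_i\alpha_g(x_{4+j}^*)\big)_{i,j=1}^4\in\cW\odot A,\qquad
\big(x_i'\alpha'_h(x_{4+j}'^{\,*})\big)_{i,j=1}^4\in\cW^\circ\odot A .
\]
The elements $x:=\sum_{i=1}^4x_i\otimes x_i'$ and
$y:=\sum_{j=1}^4x_{4+j}^*\otimes x_{4+j}'^{\,*}$ of $A\otimes A$ are nonzero,
and
\[
x\,(\alpha_g\otimes\alpha'_h)(y)
=\sum_{i,j=1}^4x_i\alpha_g(x_{4+j}^*)\otimes x_i'\alpha'_h(x_{4+j}'^{\,*})=0 .
\qedhere
\]
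\end{proof}

Next we turn to locally compact groups, for which Bernoulli shifts are not
available. If simplicity is not required, there is a direct construction.

\begin{prop}\label{prop:lc}
Let $G$ be a locally compact group which is not compact. There is a continuous
action of $G$ on a $C^*$-algebra $A$ which has property \M{1} and has a
relation of length two. If $G$ is second countable, then $A$ is separable.
\end{prop}

\begin{proof}
Let $W$ be the bilateral shift on $\ell^2(\bZ)$. Let $\cP$ be the set of
continuous, compactly supported functions $f\colon G\to\ell^2(\bZ)$ with
$\|f\|_\infty\leq1$ which take values in $\ell^2(\{-N,\ldots,N\})$ for some
$N$ depending on $f$. Write $(gf)(s):=f(g^{-1}s)$. For $\varphi\in C_c(G)$, put
$f[\varphi]:=\int_G\varphi(s)f(s)\,ds$, using left Haar measure. For
$\varphi,\psi\in C_c(G)$ and $i,j\in\{0,1\}$, define
\[
a^{ij}_{\varphi,\psi}\colon\cP\to\cK(\ell^2(\bZ)),\qquad
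a^{ij}_{\varphi,\psi}(f):=\theta_{W^if[\varphi],\,W^jf[\psi]} .
\]
This function is bounded by $\|\varphi\|_1\|\psi\|_1$. Let $A$ be the
$C^*$-subalgebra of $\ell^\infty(\cP,\cK(\ell^2(\bZ)))$ generated by all these
functions, and set $\alpha_g(a)(f):=a(g^{-1}f)$. Then
$\alpha_g(a^{ij}_{\varphi,\psi})=a^{ij}_{g\varphi,g\psi}$. Translation is
continuous on $L^1(G)$, so $\alpha$ is a continuous action on $A$. If $G$ is
second countable, then $L^1(G)$ is separable, and so is $A$.

For $a\in A$ and $f,f'\in\cP$, the following statements hold.
\begin{enumerate}
\item[(a)] If $f$ takes values in $\ell^2(\{-N,\ldots,N\})$, then the matrix of
$a(f)$ is supported in $\{-N,\ldots,N+1\}^2$.
\item[(b)] $a(W^kf)=W^ka(f)W^{-k}$ for all $k\in\bZ$.
\item[(c)] $a(f+gf')\to a(f)$ in norm as $g\to\infty$.
\end{enumerate}
In (c), note that $f+gf'\in\cP$ as soon as the two supports are disjoint. Each
statement is immediate for the generators, and passes to sums, products and
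norm limits.

Let $x,y\in A$ be nonzero, and choose $f,f'\in\cP$ with $x(f)\neq0$ and
$y(f')\neq0$. By (a), there is a largest $p$ with $x(f)\delta_p\neq0$, and a
smallest $q$ with $y(f')^*\delta_q\neq0$. Then
\[
x(f)W^{p-q}y(f')=\theta_{x(f)\delta_p,\,y(f')^*\delta_q}\neq0 .
\]
By (b), after replacing $f'$ with $W^{p-q}f'$ we have $x(f)y(f')\neq0$. By (c),
\[
(x\alpha_g(y))(f+gf')=x(f+gf')\,y(f'+g^{-1}f)\longrightarrow x(f)y(f')
\]
as $g\to\infty$. So $\alpha$ has property \M{1}.

Finally, fix a nonzero $\varphi\in C_c(G)$ and write
$a^{ij}:=a^{ij}_{\varphi,\varphi}$. For $i=0,1$, we have
\[
\big(a^{0i}\alpha_g(a^{i0})\big)(f)
=\big\langle W^if[\varphi],W^if[g\varphi]\big\rangle\,
\theta_{f[\varphi],\,f[g\varphi]} ,
\]
which does not depend on $i$. So $a^{00}\otimes a^{00}-a^{01}\otimes a^{10}$ is
a relation. Evaluating at some $f$ for which $f[\varphi]$ is a nonzero multiple
of $\delta_0$, we see that the four elements $a^{ij}$ are linearly independent.
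Hence this relation has length two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
One implication is Proposition~\ref{prop:lc}. The other is elementary, and is
not new (compare \cite{LP,BER}); we recall the argument. Let $G$ be compact and
let $\alpha$ be topologically transitive. The fixed point algebra contains an
approximate identity of $A$, and it does not contain two nonzero orthogonal
positive elements. So $A$ is unital, the fixed point algebra is $\bC1$, and
$\tau(a)1=\int_G\alpha_g(a)\,dg$ defines a faithful state $\tau$.

Let $\sum_mx_m\otimes y_m$ be a relation, with $(y_m)_m$ linearly independent.
Multiply the identity $\sum_mx_m\alpha_g(y_m)=0$ on the right by
$\alpha_g(y_l^*)$ and integrate. This gives $\sum_mx_m\tau(y_my_l^*)=0$ for
every $l$. The matrix $(\tau(y_my_l^*))_{m,l}$ is invertible, so all $x_m$
vanish.
\end{proof}

\section{Conditions implying strong transitivity}\label{sec:positive}

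In this section, $G$ is an arbitrary group. Given a relation
$\sum_{m=1}^rx_m\otimes y_m$ with $(y_m)_m$ linearly independent, let
$\mathbf{x}\in M_r(A)$ have first row $(x_m)_m$ and let $\mathbf{y}\in M_r(A)$
have first column $(y_m)_m$, all other entries being zero. Then
$\mathbf{x}\alpha_g(\mathbf{y})=0$ for all $g$, and no nonzero scalar matrix
annihilates $\mathbf{y}$ from the left. In both results below we show that
$\mathbf{x}=0$.

\begin{prop}\label{prop:fd}
Suppose that every irreducible representation of $A$ is finite dimensional.
Then every topologically transitive action $\alpha\colon G\to\aut(A)$ is
strongly topologically transitive.
\end{prop}

\begin{proof}
By transitivity, every nonzero invariant ideal $J$ is essential, and every
invariant element of its multiplier algebra $M(J)$ is a scalar. Indeed, a
non-scalar invariant self-adjoint multiplier $h$ would give nonzero elements
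$x\in J(h-t)_+$ and $y\in(h-t)_-J$, for a suitable real number $t$, with
$x\alpha_g(y)=0$ for all $g$.

The spectrum $\hat A$ is a Baire space, and the sets
$\{\pi\in\hat A:\dim\pi\leq k\}$ are closed \cite[3.4.13 and 3.6.3]{Dixmier}.
One of them has nonempty interior. That interior is invariant, and hence dense,
so the dimensions are bounded. Let $k$ be their maximum. The $k$-dimensional
irreducible representations form an invariant open set $U$. The corresponding
ideal is $k$-homogeneous, so it is the algebra of sections vanishing at
infinity of a locally trivial $M_k$-bundle over $U$ \cite[Theorem~3.2]{Fell}.

Take $\mathbf{x}$ and $\mathbf{y}$ as above. For $\pi\in U$, let $p(\pi)$ be the
projection onto the span of the ranges of the matrices
$\pi(\alpha_g(\mathbf{y}))$, $g\in G$. Its rank is a bounded, invariant, lower
semicontinuous function of $\pi$. Let $U_0$ be the invariant open set on which
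the rank is maximal, and let $J$ be the ideal with spectrum $U_0$. Near each
point of $U_0$, the field $p$ is the range projection of a single continuous
section of constant rank, of the form
$\sum_{g\in F}\alpha_g(\mathbf{y}\mathbf{y}^*)$ with $F$ finite. So $p$ is
continuous on $U_0$, and defines an invariant projection in $M_r(M(J))$. By the
first paragraph, $p$ is a scalar matrix and $A\subseteq M(J)$. Now
$(1-p)\mathbf{y}=0$ gives $p=1$, and $\mathbf{x}p=0$ gives $\mathbf{x}=0$.
\end{proof}

Our last result concerns a norm version of topological transitivity, modeled
on a condition in \cite{BEK}. We use Hamana's regular monotone completion
\cite{Hamana}. For a unital $C^*$-algebra $A$, this is a monotone complete
$C^*$-algebra $\overline A\supseteq A$ in which every self-adjoint element is
the supremum of the self-adjoint elements of $A$ below it. Every automorphism
of $A$ extends uniquely to $\overline A$. Both $\overline A$ and its matrix
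algebras are $AW^*$-algebras \cite{Berberian}.

\begin{prop}\label{prop:uniform}
Let $\alpha\colon G\to\aut(A)$ be an action. Suppose that there is $\delta>0$
such that
\[
\sup_{g\in G}\|x\alpha_g(y)\|\geq\delta\|x\|\|y\|\qquad\text{for all }x,y\in A.
\]
Then $\alpha$ is strongly topologically transitive.
\end{prop}

\begin{proof}
If $A$ is not unital, the inequality extends to its unitization, because
$\|x\alpha_g(y)\|\geq\|ax\alpha_g(yb)\|$ for contractions $a,b\in A$. So we may
assume that $A$ is unital.

We claim that the invariant elements of $\overline A$ are scalars. If not,
taking the support projection of $(h-t)_+$ for a non-scalar invariant
self-adjoint $h$ gives an invariant projection $q\neq0,1$. Let
$0<\varepsilon<1$. Since $q$ is the supremum of the self-adjoint elements of
$A$ below it, there is such an element $a\leq q$ whose spectrum meets
$(1-\varepsilon,1]$. Functional calculus gives a positive $x\in C^*(a)$ of norm
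one with $x(1-a)x\leq\varepsilon$. Hence $\|x(1-q)\|\leq\sqrt\varepsilon$. In
the same way, there is a positive $y\in A$ of norm one with
$\|qy\|\leq\sqrt\varepsilon$. For every $g$,
\[
\|x\alpha_g(y)\|\leq\|x(1-q)\|+\|q\alpha_g(y)\|\leq2\sqrt\varepsilon .
\]
For small $\varepsilon$ this contradicts the hypothesis, which proves the
claim.

Take $\mathbf{x}$ and $\mathbf{y}$ as above. The left annihilator of
$\{\alpha_g(\mathbf{y}):g\in G\}$ in the $AW^*$-algebra $M_r(\overline A)$ is
$M_r(\overline A)p$ for a unique projection $p$. By uniqueness $p$ is
invariant, so it is a scalar matrix by the claim. Since $p\mathbf{y}=0$, we get
$p=0$. As $\mathbf{x}$ belongs to this annihilator, $\mathbf{x}=0$.
\end{proof}

\end{document}
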